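\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Hw}{\tbinom{H}{\wedge}}
\newcommand{\Ht}{\tbinom{H}{\triangle}}
\newcommand{\aut}{\operatorname{aut}}

\begin{document}

\title[Moderate deviations of subgraph counts]{Moderate deviations of subgraph counts in $G(n,m)$: sparse graphs and the whole dense range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study moderate deviations of the number of copies of a fixed graph in the random graph $G(n,m)$. We prove that the rate is Gaussian, at every density bounded away from $1$ at which the count is concentrated, in a range of deviations that is optimal up to a logarithmic factor. For generic polynomial parameters we remove this factor, and also find the order of the upper tail rate beyond the Gaussian range. At constant density we find the upper tail rate, with its constant, for every moderate deviation, and we prove a conjecture of Alvarado, Dias do Couto and Griffiths on the lower tail.
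\end{abstract}

\maketitle

\section{Introduction}

The count of a fixed graph $H$ in a random graph behaves in two very different ways. On the scale of its standard deviation it is Gaussian \cite{Ruc,Jan}. On the scale of its mean, the upper tail in a sparse graph is typically produced by a small dense structure \cite{JOR,HMS,CHMS}. The study of moderate deviations asks how far the first behaviour persists, and what replaces it.

Goldschmidt, Griffiths and Scott \cite{GGS} proved that in $G(n,m)$, at constant density $t$, a deviation of $\delta$ times the mean has a Gaussian rate when $n^{-3/2}\ll\delta\ll n^{-1}$. Their theorem includes some sparse cases, all with $t\gg n^{-1/7}$ and $\delta\ll t^2/n$. They left the whole range of sparse densities as an open problem.

Later work has concerned particular graphs. Alvarado, de Oliveira and Griffiths \cite{AOG} found the upper tail rate up to a constant factor for triangles when $t\ge C\sqrt{(\log n)/n}$, and for paths of length two when $t\ge 2(\log n)/n$. For constant $t$, Neeman, Radin and Sadun \cite{NRS} studied lower tails of odd cycles. Alvarado, Dias do Couto and Griffiths \cite{ADG} proved their conjecture that the lower tail rate for triangles has order $\delta^2n^3$ up to $\delta=n^{-3/4}$. For arithmetic progressions, the passage from Gaussian to localised tails is described by Harel, Mousset and Samotij \cite{HMS2}.

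We treat a general graph $H$, and obtain the following.
\begin{enumerate}
\item[(i)] The Gaussian rate, with its constant, at all densities (Theorem~\ref{thm:gauss}).
\item[(ii)] The order of the upper tail rate in sparse graphs, always up to a logarithm and generically up to a constant (Theorem~\ref{thm:order}).
\item[(iii)] The asymptotic upper tail rate at constant density for all $n^{-1}\le\delta\ll1$, together with lower tail results (Theorem~\ref{thm:dense}).
\end{enumerate}

Fix a graph $H$ with $v$ vertices and $e$ edges which contains a path of length two. Let $N=\binom n2$, let $t=t(n)$ be bounded away from $1$, and put $m=\lfloor tN\rfloor$ and $\ell=\log(1/t)$. As in \cite{GGS}, $N_H(G)$ is the number of embeddings of $H$ in $G$, and for $G_m\sim G(n,m)$ we set
\[
L_H(m)=\frac{(n)_v(m)_e}{(N)_e},\qquad D_H(G_m)=N_H(G_m)-L_H(m).
\]
We work with the relative deviation $Y_m=D_H(G_m)/L_H(m)$.

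Subgraphs are sets of edges, with no isolated vertices, and $\binom HJ$ is the number of subgraphs of $H$ isomorphic to $J$. We write $\wedge$ for the path of length two and $\triangle$ for the triangle. Put $\Psi_J=n^{v(J)}t^{e(J)}$ and
\[
\Phi=\min_J\Psi_J,\qquad \sigma^2=\sum_J\frac{\aut(J)\binom HJ^2}{n^{v(J)}}\Big(\frac{1-t}{t}\Big)^{e(J)},
\]
where $J$ runs over the isomorphism types of subgraphs of $H$ with at least two edges. Thus $\sigma^2=\Theta(1/\Phi)$. We assume throughout that $\delta=\delta(n)>0$ is \emph{moderate}, meaning that
\[
\delta\to0\qquad\text{and}\qquad\delta^2\Phi\to\infty .
\]

The competitor of the Gaussian mechanism is to plant edges. For $J$ as above, with fractional independence number $\alpha(J)$, let
\[
\rho_J(x)=x^{\alpha(J)}\min\{1,n/x\}^{2\alpha(J)-v(J)}\big/\Psi_J .
\]
Define $s_J$ by $\rho_J(s_J)=\delta$, and put $s=\min_Js_J$. By Theorem~\ref{thm:JOR} below, order $s_J$ edges are needed to create $\delta\Psi_J$ copies of $J$. Planting $s$ edges has probability about $\exp(-\ell s)$.

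We call the parameters \emph{separated} if $t\to0$ and, for some constant $\eta\in(0,1/2]$,
\[
s\ge t^{-\eta}\qquad\text{and}\qquad \max\{s_J,s_{J'}\}\ge t^{-\eta}s\quad\text{for all }J\subsetneq J'\subseteq H\text{ with }e(J)\ge2 .
\]

\begin{theorem}\label{thm:gauss}
Suppose that either
\begin{enumerate}
\item[(i)] $\delta^2\Phi\ll s$, or
\item[(ii)] the parameters are separated and $\delta^2\Phi\ll\ell s$.
\end{enumerate}
Then
\[
\P(Y_m>\delta)=\exp\Big(-(1+o(1))\frac{\delta^2}{2\sigma^2}\Big),
\]
and the same is true of $\P(Y_m<-\delta)$.
\end{theorem}

For constant $t$, condition (i) says that $\delta\ll1/n$, and we recover the dense case of \cite[Theorem 1.1]{GGS}. Our next theorem shows that, in sparse graphs, the Gaussian rate fails for the upper tail as soon as $\delta^2\Phi\gg\ell s$.

\begin{theorem}\label{thm:order}
Let $t\to0$. Then
\[
\Omega\big(\min\{\delta^2\Phi,s\}\big)\le-\log\P(Y_m>\delta)\le O\big(\ell\min\{\delta^2\Phi,s\}\big).
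\]
If the parameters are separated, then $-\log\P(Y_m>\delta)=\Theta(\min\{\delta^2\Phi,\ell s\})$.
\end{theorem}

\begin{remark}
Separation is generic. Let $t=n^{-\gamma+o(1)}$ and $\delta=n^{-\beta+o(1)}$ with $\gamma,\beta>0$, and write $s_J=n^{x_J+o(1)}$. Suppose that $x_J=x_{J'}=x$ for some $J\subsetneq J'$. Since $e(J)\ne e(J')$, the equations $\rho_J(s_J)=\rho_{J'}(s_{J'})=\delta$ express $(\gamma,\beta)$ as one of two affine functions of $x$. Also $s\ge\delta^{-1/v}$, by \eqref{eq:rho} below. So the parameters are separated unless $(\gamma,\beta)$ lies on one of finitely many lines, which depend only on $H$.

For example, let $H=\triangle$ and $t=n^{-\gamma}$ with $\gamma\in(0,1)\setminus\{3/7\}$. The Gaussian rate holds when $\delta\ll\min\{\ell^{2/3}n^{-1}t^{-4/3},(\ell/nt)^{3/4}\}$, and it fails for the upper tail when $\delta$ is of larger order.
\end{remark}

One might hope that separation is never needed. This is false, for both theorems. Our example is close in spirit to those of \cite{SW,CHMS} for large deviations.

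\begin{prop}\label{prop:example}
Let $H$ be $K_{2,4}$ with a pendant edge at a vertex of degree four, and let $t=n^{-2/7}$ and $\delta=n^{-6/7}\ell^{1/2}$. Then $\delta^2\Phi\ll\ell s$, but $-\log\P(Y_m>\delta)=o(\delta^2\Phi)$.
\end{prop}

Now let $t$ be constant and $q=1-t$. For $x\in[0,1]$ and $r>0$ define
\begin{gather*}
I(x)=x\log\frac xt+(1-x)\log\frac{1-x}{q},\qquad \chi(r)=\frac{r-1-\log r}2,\\
\phi(x)=\sum_{y\in V(H)}\Big((x/t)^{d_H(y)}-1-d_H(y)(x/t-1)\Big).
\end{gather*}
With $a_0=\Hw q/t$, set
\begin{align*}
\cD(a)&=\inf\Big\{\chi(r)+\sum_iI(x_i)\ :\ a_0r+\sum_i\phi(x_i)=a\Big\},\\
\cI(y)&=\inf\Big\{\cD(a)+\frac{z^2}{12}\ :\ a-a_0+\Ht(q/t)^{3/2}z=y\Big\}.
\end{align*}
The first infimum is over $r>0$ and finite, possibly empty, sequences $(x_i)$ in $[0,1]$, and $\inf\emptyset=\infty$. Here $r$ rescales the variance of the typical degrees, the $x_i$ describe vertices of degree $x_in$, and $z$ is a fluctuation of the triangles. Finally, let $c_H(t)=\inf_{x\ne t}I(x)/\phi(x)$.

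\begin{theorem}\label{thm:dense}
Fix $t\in(0,1)$.
\begin{enumerate}
\item[(i)] For fixed $y>0$, we have $-n^{-1}\log\P(\pm Y_m>y/n)\to\cI(\pm y)$.
\item[(ii)] If $n^{-1}\ll\delta\ll1$, then $\P(Y_m>\delta)=\exp\big(-(1+o(1))c_H(t)\delta n^2\big)$.
\item[(iii)] If $H$ contains a triangle and $n^{-1}\ll\delta\ll n^{-3/4}$, then
\[
\P(Y_m<-\delta)=\exp\Big(-(1+o(1))\frac{t^3\delta^2n^3}{12\Ht^2q^3}\Big).
\]
If $H$ is triangle-free and $\delta\gg n^{-1}$, then $\P(Y_m<-\delta)\le\exp(-\Omega(\delta^{2/3}n^2))$.
\end{enumerate}
\end{theorem}

\begin{remark}
It was conjectured in \cite{ADG} that $\log(-\log\P(Y_m<-n^\beta))/\log n$ jumps at $\beta=-1$ if and only if $H$ is triangle-free. This now follows for every $H$ containing a path of length two. The limit is $3+2\beta$ for $-3/2<\beta<-1$. Just above $-1$ it is still $3+2\beta$ if $H$ has a triangle, and otherwise the lower limit exceeds $4/3$. The structure behind part (ii), a few vertices of one atypical degree, was found for graphons by Kenyon, Radin, Ren and Sadun \cite{KRRS}.
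\end{remark}

\begin{remark}
We do not find the leading constant beyond the Gaussian range when $t\to0$. A factor $\ell$ remains in Theorem~\ref{thm:order} for parameters that are not separated. Lower tails outside the ranges above also remain open in general.
\end{remark}

\subsection*{A discussion of our approach}
We use moments in place of the martingale inequalities of \cite{GGS}. Cumulant bounds from dependency graphs \cite{DE,FMN} charge each copy the largest possible number of neighbours, which is wasteful in sparse graphs. Our main estimate, Proposition~\ref{prop:cluster}, explores a connected family of copies edge by edge and charges only the \emph{average} number of extensions of an edge. As in the moment argument of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}, this average is controlled by an extremal problem. At constant density we reduce to the degree sequence and the centred triangle count, and show that they are independent on the exponential scale.

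\subsection*{Layout of the article}
Section~\ref{sec:poly} passes from $G(n,m)$ to a polynomial in independent variables, and Section~\ref{sec:cluster} proves the main estimate. Theorems~\ref{thm:gauss} and~\ref{thm:order} follow in Sections~\ref{sec:gauss} and~\ref{sec:order}. Sections~\ref{sec:approx}--\ref{sec:dense} concern constant density.

\subsection*{Notation}
The positive constants $c,C$ may change between occurrences. They may depend on $H$, $\eta$ and $\sup t$, and on $t$ when it is fixed. We always take $n$ large. We write $\P_p$ and $\E_p$ for $G(n,p)$, $\|\cdot\|_j$ for the $L^j$ norm, and $\|\cdot\|$ for the Euclidean or operator norm. We use the basic large deviation theory in \cite{DZ}.

\section{Polynomial expression for $D_H(G_m)$}\label{sec:poly}

Let $G\sim G(n,p)$ with $p/t\to1$. Put $M=e(G)$, $\xi=M/(pN)-1$ and $B_f=1_{f\in G}-p$. For $F\subseteq E(H)$ let
\[
Z_F=\frac1{(n)_{v(F)}p^{e(F)}}\sum_\varphi\prod_{f\in F}B_{\varphi(f)},\qquad Z=\sum_{e(F)\ge2}Z_F,
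\]
where $\varphi$ runs over injections $V(F)\to[n]$. Writing each edge indicator as $p+B_f$ gives $N_H(G)=(n)_vp^e(1+e\xi+Z)$. If $|\xi|\le1/2$, then also $L_H(M)=(n)_vp^e(1+e\xi+O(\xi^2+1/m))$. In this case $Y_M=N_H(G)/L_H(M)-1$ satisfies
\begin{equation}\label{eq:YZ}
Y_M=\big(1+O(|\xi|+1/m)\big)\big(Z+O(\xi^2+1/m)\big).
\end{equation}

Let $\cA$ be the family of sets $A\subseteq E(K_n)$ isomorphic to a subgraph of $H$ with at least two edges. Then
\[
Z=\sum_{A\in\cA}c_A\prod_{f\in A}B_f,\qquad c_A=\frac{\aut(A)\binom HA}{(n)_{v(A)}p^{e(A)}}\le\frac C{\Psi_A}.
\]
By orthogonality, $\E Z^2=(1+o(1))\sigma^2$.

\begin{lem}\label{lem:transfer}
For every convex function $\psi\ge0$,
\[
\E_p\big[\psi(Y_M);\,M\ge m\big]\le\E\psi(Y_m)\le C\,\E_t\big[\psi(Y_M);\,m-\sqrt m\le M\le m\big].
\]
\end{lem}

\begin{proof}
For $e\le i\le j$, obtain $G_i$ by choosing $i$ edges of $G_j$ at random. Each copy of $H$ survives with probability $(i)_e/(j)_e$, so $\E[Y_i\mid G_j]=Y_j$. By Jensen's inequality, $\E\psi(Y_i)$ is non-increasing in $i$. Now condition on $M$, noting that $\P_t(m-\sqrt m\le M\le m)\ge c$.
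\end{proof}

We need the following extremal result.

\begin{theorem}[{\cite[Theorem 1.3]{JOR}}]\label{thm:JOR}
For $e(J)\le x\le N$, the maximum number of copies of $J$ in a graph with $n$ vertices and at most $x$ edges is $\Theta(\rho_J(x)\Psi_J)$.
\end{theorem}

For $e(J)\ge2$ we have $3/2\le\alpha(J)\le v(J)-1$. Hence, for $1\le x\le y$,
\begin{equation}\label{eq:rho}
\frac yx\le\frac{\rho_J(y)}{\rho_J(x)}\le\Big(\frac yx\Big)^v,\qquad \rho_J(x)\Psi_J\ge x\min\{x,n\}^{1/2}.
\end{equation}
Since $\rho_J(1)\le1/\Phi\le\delta^2$, it follows that $s\ge\delta^{-1/v}\to\infty$.

\section{The weight of clusters}\label{sec:cluster}

In Sections~\ref{sec:cluster}--\ref{sec:order} we write $b=\delta^2\Phi$. We run two versions of the argument together. In the \emph{plain case}, which is always available, $k$ is the largest even integer at most $\min\{s,\delta n^2t\}$. In the \emph{separated case} it is the largest even integer at most $\min\{\ell s,\delta n^2t^{5/4}\}$.

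The second terms in these minima are harmless, because for every $x>0$,
\begin{equation}\label{eq:edge}
\min\{b,xs\}\le\max\{x,x^{2/3}\}\,\delta n^2t^{4/3}.
\end{equation}
Indeed, $s\le s_\wedge=\max\{\delta n^2t^2,(\delta n^3t^2)^{1/2}\}$. If the first term is the larger, \eqref{eq:edge} is clear. Otherwise bound the minimum by $b^{1/3}(xs)^{2/3}$ and use $b\le\delta^2n^3t^2$.

Taking $x=1$ or $x=\ell$ shows that $\min\{b,k\}$ is asymptotic to $\min\{b,s\}$ in the plain case and to $\min\{b,\ell s\}$ in the separated case. In particular $k\to\infty$, so $1/m=o(\delta)$. Taking $x=b/s$ or $x=\ell$ shows that $b\ll k$ under the respective hypotheses of Theorem~\ref{thm:gauss}.

A \emph{cluster} is a sequence $(A_1,\dots,A_j)$ of members of $\cA$ such that
\begin{itemize}
\item the graph on $[j]$ which joins $i$ and $i'$ when $A_i$ and $A_{i'}$ share an edge is connected, and
\item every edge of $U=\bigcup_iA_i$ lies in at least two of the $A_i$.
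\end{itemize}
Its \emph{weight} is $t^{|U|}\prod_i\Psi_{A_i}^{-1}$. Let $W_j$ be the total weight of the clusters of length $j$.

\begin{prop}\label{prop:cluster}
In both cases, $W_j\le j!\,C^j\Phi^{-1}(\delta/k)^{j-2}$ for all $2\le j\le k$.
\end{prop}

\begin{proof}
A \emph{piece} is a set $J\subseteq E(K_n)$ isomorphic to a non-empty subgraph of $H$. In the separated case, call a piece \emph{heavy} if $e(J)\ge2$ and $s_J<t^{-\eta}s$, and \emph{light} otherwise. By separation, every piece properly contained in a heavy piece is light.

\medskip\noindent\textbf{Listing a cluster.}
In the separated case we first prune the cluster. While possible, discard the light $A_i$ of least index whose removal leaves the remaining sets connected and with union $U$. In the plain case all sets are retained.

Start the list with the retained set of least index. Keep a queue of the edges in order of first appearance in the list, breaking ties lexicographically. Visit the edges of the queue in turn, and on visiting $f$ append all unlisted retained sets containing $f$, in increasing order of index. By connectedness, this lists all retained sets. Then go through the queue again, appending the discarded sets in the same way.

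Let $A'_1,\dots,A'_j$ be the list, and $U_i=A_1'\cup\dots\cup A'_i$. For $i\ge2$, let $f_i\in A_i'\cap U_{i-1}$ be the edge whose visit appended $A_i'$. Let $c_h$ be the number of sets appended at the $h$th visit. In the separated case, call a position $i\ge2$ \emph{cheap} if $A_i'\cap U_{i-1}$ is light, or is contained in the first listed set that contains $f_i$. In the plain case no position is cheap.

As $|U|\le ej$, there are at most $C^j$ choices for the sequence $(c_h)$ and the set of cheap positions. Fix one. Then $f_i$ is determined by $A_1',\dots,A_{i-1}'$, and each list comes from at most $j!/\prod_hc_h!$ clusters.

\medskip\noindent\textbf{Summing over lists.}
The weight is the product of the factors $t^{|A_i'\setminus U_{i-1}|}/\Psi_{A_i'}$. Given $J=A_i'\cap U_{i-1}$, a set $A'_i$ of type $F$ can be chosen in $O(n^{v(F)-v(J)})$ ways. So these factors sum to at most $C/\Psi_J$, where $\Psi_\emptyset=1$. With sums over pieces $J$ such that $f\in J\subseteq U$, define
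\[
\Omega(f,U)=\sum_J\Psi_J^{-1}\qquad\text{or}\qquad\Omega(f,U)=\sum_{J\text{ heavy}}\Psi_J^{-1}+t^{-\eta/3}\Big(\Phi^{-1}+\sum_{J\text{ light}}\Psi_J^{-1}\Big)
\]
in the plain and separated cases respectively. Given the earlier sets, the factors of all possible $A_i'$ sum to at most
\begin{itemize}
\item $C$ if $i=1$;
\item $C\,\Omega(f_i,U_{i-1})$ if $1<i<j$, and $Ct^{\eta/3}\Omega(f_i,U_{i-1})$ if moreover $i$ is cheap;
\item $C^j/\Phi$ if $i=j$, since every edge is covered twice and so $A_j'\subseteq U_{j-1}$.
\end{itemize}
Dividing each factor by the corresponding bound gives a measure on lists of total mass at most $1$. The total weight of the lists is therefore at most the maximum, over lists, of the product of the bounds.

Now $\Omega(f,U_{i-1})\le\Omega(f,U)$, and each edge is visited twice. By the multinomial theorem,
\[
\prod_{i=2}^{j-1}\Omega(f_i,U)\le\frac{\prod_hc_h!}{(j-2)!}\Big(2\sum_{f\in U}\Omega(f,U)\Big)^{j-2}.
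\]
The factorials $c_h!$ cancel. Writing $g$ for the number of cheap positions, of which at least $(g-1)_+$ lie below $j$, we obtain
\begin{equation}\label{eq:master}
W_j\le j!\,C^j\Phi^{-1}\max\ t^{\eta(g-1)_+/3}\Big(\frac1j\sum_{f\in U}\Omega(f,U)\Big)^{j-2},
\end{equation}
where the maximum is over clusters of length $j$.

\medskip\noindent\textbf{The plain case.}
By Theorem~\ref{thm:JOR} and \eqref{eq:rho}, and since $j\le k\le s$,
\[
\sum_{f\in U}\Omega(f,U)\le C\Big(\frac j{n^2t}+\max_J\rho_J(j)\Big)\le\frac{Cj\delta}k .
\]
Together with \eqref{eq:master}, this proves the proposition in the plain case.

\medskip\noindent\textbf{Claim:} In the separated case, $|U|\le e(1+(e+2)g)$.

\smallskip\noindent\textbf{Proof of Claim:}
Only retained sets add new edges to the list, so it suffices to count those that do. A heavy set, other than $A_1'$, which adds an edge meets its predecessors in a light piece. So there are at most $g$ of these.

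Since pruning stopped, each light retained set either has an edge lying in no other retained set, or is a cut vertex of the intersection graph of the retained sets. An edge of the first kind lies in a discarded set, and discarded sets occupy cheap positions. So at most $eg$ sets are of the first kind.

Given a cut vertex $A$, take a component left by its removal which does not contain $A'_1$. The first listed set of this component meets no earlier set except $A$, so its position is cheap. Different cut vertices give different positions, so there are at most $g$ of them. This proves the claim.

\medskip\noindent\textbf{The separated case.}
We have $1/(n^2t)\le t^{1/4}\delta/k$. For light $J$ with $e(J)\ge2$, \eqref{eq:rho} gives $\rho_J(j)\le j\delta/s_J\le\ell t^\eta j\delta/k$. Since $s\ge t^{-\eta}$ and $n\ge t^{-2/3}$, the second part of \eqref{eq:rho} gives
\[
\Phi^{-1}\le t^{\eta/2}\delta/s\le\ell t^{\eta/2}\delta/k.
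\]
So the terms carrying the factor $t^{-\eta/3}$ contribute $O(j\delta/k)$ to $\sum_f\Omega(f,U)$.

Put $x=\ell|U|/j$. Then $|U|/s\le xj/k$, so by \eqref{eq:rho} the heavy pieces contribute at most $C(1+x)^vj\delta/k$. If $|U|$ is below a suitable constant, they contribute only $O(1/\Phi)=O(\delta/k)$, and we are done. Otherwise the claim gives $g-1\ge c|U|$, and
\[
t^{\eta(g-1)/3}(1+x)^{vj}\le\exp\big(j(v\log(1+x)-c\eta x/3)\big)\le C^j.
\]
Substituting into \eqref{eq:master} completes the proof.
\end{proof}

\section{The Gaussian range -- Theorem~\ref{thm:gauss}}\label{sec:gauss}

We first state the result for the polynomial $Z$.

\begin{prop}\label{prop:Z}
Let $p/t\to1$.
\begin{enumerate}
\item[(a)] If $j\le k$ is even and $0<\lambda\le ck/\delta$, then $\E_pZ^j\le j!\,\lambda^{-j}\exp(C\lambda^2/\Phi)$.
\item[(b)] If $b\ll k$ and $y>0$ is fixed, then $\P_p(\pm Z>y\delta)=\exp(-(1+o(1))y^2\delta^2/2\sigma^2)$.
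\end{enumerate}
\end{prop}

When $b\ll k$, we may take $\lambda=\sqrt{j\Phi}$ in (a) to get
\begin{equation}\label{eq:mom}
\|Z\|_j\le C\delta\sqrt{j/b}\qquad\text{for all even }j\le k.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We have $b\ll k$. Fix a sign and let $g(y)=\E(\pm Y_m/\delta-y)_+$. We show that, for each fixed $y>0$,
\begin{equation}\label{eq:hinge}
g(y)=\exp\big(-(1+o(1))y^2\delta^2/2\sigma^2\big).
\end{equation}
This suffices, because $g(1)-g(2)\le\P(\pm Y_m>\delta)\le g(1-\eps)/\eps$ for each $\eps\in(0,1)$.

By Lemma~\ref{lem:transfer} and \eqref{eq:YZ}, $g(y)\le C\,\E_t(\pm Z/\delta-y+o(1))_+$. Apply H\"older's inequality, using \eqref{eq:mom} with $j=(1+o(1))b$, and then (b). This gives the upper bound in \eqref{eq:hinge}.

For the lower bound take $p=(1+\eps_n)t$, where $b\ll\eps_n^2m\ll k$. By Chernoff's inequality, outside an event of probability $\exp(-\omega(b))$ we have $M\ge m$ and $\xi^2=O(\eps_n^2)=o(\delta)$. Lemma~\ref{lem:transfer} and \eqref{eq:YZ} now give
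\[
g(y)\ge\eps\,\P_p\big(\pm Z>(y+2\eps)\delta\big)-\exp(-\omega(b))
\]
for each fixed $\eps>0$. Another application of (b) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
For $U\subseteq E(K_n)$ let
\[
z(U)=\sum_{j=2}^k\frac{\lambda^j}{j!}\sum\E\prod_{i=1}^j\Big(c_{A_i}\prod_{f\in A_i}B_f\Big),
\]
where the inner sum is over clusters of length $j$ with union $U$. Define $\bar z(U)$ in the same way, with each term replaced by its absolute value. We have $|\E B_f^r|\le p$ for $r\ge2$. So for $|\lambda|\le ck/\delta$, Proposition~\ref{prop:cluster} gives
\begin{equation}\label{eq:zsum}
\sum_U|U|2^{|U|}\bar z(U)\le\sum_{j\ge2}(C|\lambda|)^j\Phi^{-1}(\delta/k)^{j-2}=O(\lambda^2/\Phi).
\end{equation}

For $\Lambda\subseteq E(K_n)$, let $\Xi_\Lambda$ be the sum of $\prod_iz(U_i)$ over all families $\{U_i\}$ of disjoint non-empty subsets of $\Lambda$. Put $\Xi=\Xi_{E(K_n)}$. Expand $\E Z^j$ and split each term into its connected components. These are independent, and a component with an edge covered only once has mean zero. Hence, for $j\le k$, the coefficient of $\lambda^j$ in $\Xi$ is $\E Z^j/j!$. The terms of $\Xi$ have total absolute value at most $\exp(\sum_U\bar z(U))$, which proves (a).

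For (b), let $\lambda=y\delta/\sigma^2$ with $y\in\mathbb R$ fixed. By symmetry and \eqref{eq:zsum}, the quantity $\zeta=\sum_{U\ni f}2^{|U|}|z(U)|$ does not depend on $f$, and $\zeta=O(b/N)=o(1)$. We use the standard induction for polymer models, as in \cite{Dob}. For $f\in\Lambda$,
\[
\frac{\Xi_\Lambda}{\Xi_{\Lambda-f}}=1+\sum_{f\in U\subseteq\Lambda}z(U)\frac{\Xi_{\Lambda\setminus U}}{\Xi_{\Lambda-f}}.
\]
By induction on $|\Lambda|$, the left side is within $\zeta$ of $1$, since each ratio on the right is then at most $2^{|U|}$. It follows that each such ratio is within $(1-\zeta)^{-|U|}-1\le2\zeta2^{|U|}$ of $1$. Adding the edges to $\Lambda$ one at a time, we get
\[
\log\Xi=\sum_Uz(U)+O(N\zeta^2)=\frac{\lambda^2\sigma^2}2+o(b).
\]
Here the clusters of length two contribute $\lambda^2\E Z^2/2$, and the longer ones contribute $O(b^2/k)$.

Let $P_k$ be the Taylor polynomial of degree $k$ of the exponential function. Applying \eqref{eq:zsum} at $2\lambda$ bounds the terms of $\Xi$ of degree above $k$, and gives $|\Xi-\E P_k(\lambda Z)|\le2^{-k}\exp(O(b))$.

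Put $K=k/b$ and $\mathcal B=\{|Z|\le K^{2/3}\delta\}$. On $\mathcal B$ we have $|\lambda Z|=o(k)$, so $|\exp(\lambda Z)-P_k(\lambda Z)|\le\exp(-k)$. By \eqref{eq:mom}, for $0\le j\le k$,
\[
\E[|Z|^j;\mathcal B^c]\le(K^{2/3}\delta)^j(CK^{-1/6})^k.
\]
Thus both $\P(\mathcal B^c)$ and $\E[|P_k(\lambda Z)|;\mathcal B^c]$ are at most $\exp(-k)$. We conclude that
\[
\log\E[\exp(\lambda Z)\mid\mathcal B]=y^2\delta^2/2\sigma^2+o(b)
\]
for every real $y$. The G\"artner--Ellis theorem now gives (b).
\end{proof}

\section{The order of the rate in sparse graphs -- Theorem~\ref{thm:order}}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $r=\min\{b,k\}$, and let $\eps$ be a small constant. Apply Proposition~\ref{prop:Z}(a) with $\lambda=\eps r/\delta$ and an even $j=(1+o(1))\eps r/8$. As $\lambda^2/\Phi\le\eps^2r$, we get $\|Z\|_j\le\delta/7$. By Lemma~\ref{lem:transfer} and \eqref{eq:YZ}, $\|Y_m\|_j\le\delta/2$. Hence $\P(|Y_m|>\delta)\le2^{-j}$, which gives both lower bounds on the rate.

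For the upper bounds we may pass to subsequences. Theorem~\ref{thm:gauss} gives the rate $O(b)$ wherever it applies. So it suffices to show that the rate is $O(\ell s)$ when $b=\Omega(s)$. In this case $s=o(\delta m)$, by \eqref{eq:edge}.

Choose $J$ with $s_J=s$, and a large constant $K$. By Theorem~\ref{thm:JOR} and \eqref{eq:rho}, some graph $U$ with at most $Ks$ edges contains at least $cK\delta\Psi_J$ copies of $J$. Condition on the event $U\subseteq G_m$, which has probability at least $(t/2)^{Ks}$. An embedding of $H$ with $i$ edges outside $U$ is then present with probability at least $(1-o(\delta))t^i$. At least $cK\delta\Psi_Jn^{v-v(J)}$ embeddings map $J$ into $U$. Hence
\[
\E[Y_m\mid U\subseteq G_m]\ge cK\delta-o(\delta)\ge2\delta.
\]
Since $Y_m\le2t^{-e}$, we obtain $\P(Y_m>\delta)\ge(t/2)^{Ks}\delta t^e/2$. This is $\exp(-O(\ell s))$, because $\delta\ge s^{-v}$.
\end{proof}

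\begin{proof}[Proof of Proposition~\ref{prop:example}]
Here $\Phi=\Psi_\wedge=n^{17/7}$, so $b=n^{5/7}\ell$. A subgraph $J$ with vertex cover number $\tau\le2$ has $\alpha(J)=v(J)-\tau$, and so
\[
\rho_J(n^{5/7})=n^{-(2v(J)-2e(J)+5\tau)/7}.
\]
This equals $n^{-6/7}$ if $J\supseteq K_{2,4}$, and is at most $n^{-1}$ otherwise. Thus $s=s_H=n^{5/7}\ell^{1/10}$, and $b\ll\ell s$.

Let $a=\lceil2nt\ell^{-1/16}\rceil$ and $d=\lceil nt\ell^{3/4}\rceil$. Consider the event that vertices $1$ and $2$ are joined to a fixed set of $a$ vertices, and that vertex $1$ has degree $d$. It has probability $\exp(-O(a\ell+d\log\ell))=\exp(-o(b))$.

Given this event, the embeddings avoiding $1$ and $2$ have expectation at least $(1-O(\ell/n))L_H(m)$. There are at least $(a)_4(d-5)=(16+o(1))\delta L_H(m)$ further embeddings. So the conditional mean of $Y_m$ is at least $2\delta$, and we finish as above.
\end{proof}

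\section{Approximating $D_H(G_m)$ in terms of degrees and triangles}\label{sec:approx}

From now on $t$ is fixed, $p\to t$ and $\kappa=p(1-p)$. In this section and Lemma~\ref{lem:tilt}, $\phi$ and $a_0$ are defined with $p$ in place of $t$. Note that $\phi(x)/(x-p)^2$ is a polynomial which is positive on $[0,1]$ and equals $\Hw/p^2$ at $p$. In particular $\sqrt\phi$ is Lipschitz, and $0<c_H(t)<\infty$.

Let $B$ be the symmetric matrix $(B_{uw})$ with zero diagonal, and let $R$ be its upper triangular part. With $d_u$ the degree of $u$, put
\[
x_u=\frac{d_u}{n-1},\qquad X=\sum_u\phi(x_u),\qquad T=\sum_{i<u<w}B_{iu}B_{iw}B_{uw}.
\]
The vector of degree deviations $D_u=d_u-p(n-1)$ is $B\mathbf 1$. Hence $X=O(\|R\|^2/n)$ and $\xi=O(\|R\|/n)$.

\begin{lem}\label{lem:approx}
Let $n\le b\le n^2$. With $\P_p$-probability at least $1-\exp(-b)$ we have $\|R\|\le C\sqrt b$, $|T|\le C(b^{1/2}n^{3/2}+b^{3/2})$ and
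\[
\Big|Z-\frac{X-a_0}n-\frac{6\Ht T}{(np)^3}\Big|\le C\big(\xi^2+b^{3/2}n^{-3}\big).
\]
\end{lem}

\begin{proof}
The bound on $\|R\|$ follows from Hoeffding's inequality and a net of the sphere. It gives $\sum_uD_u^2=O(nb)$. We now consider the terms $Z_F$.

The stars centred at a vertex of $H$ of degree $d$ contribute
\[
\frac1n\sum_u\Big(\frac{(d_u)_d}{(n-1)_dp^d}-1-d(x_u/p-1)\Big).
\]
We have $(d_u)_d/(n-1)_d=x_u^d-\binom d2x_u^{d-1}(1-x_u)/n+O(n^{-2})$, and the average of $|x_u-p|$ is $O(\sqrt b/n)$. So the stars contribute $(X-a_0)/n+O(\sqrt b/n^2)$ in total.

Summing over ordered pairs of disjoint edges,
\[
\sum B_fB_{f'}=\Big(\sum_f B_f\Big)^2+\sum_f B_f^2-\sum_uD_u^2.
\]
Thus a matching $F$ of size two has $Z_F=O(\xi^2+b/n^3)$. A triangle has $Z_F=6T/((n)_3p^3)$. Every other $F$ contains a subgraph $F'$ which has three edges and is a disjoint union of paths.

For these $F$, and for $T$, we compare with a Gaussian chaos, in the spirit of \cite{AW}. Let $j=2\lceil b\rceil$. By averaging over random partitions of $[n]$, we may assume, at the cost of a constant factor, that the vertices of $F$ are mapped to disjoint classes. The edges of $F$ then use independent families of variables. By Jensen's inequality, symmetrising the three families belonging to $F'$ can only increase the $j$th moment. The moments of the symmetrised variables lie between $0$ and those of a standard Gaussian. Bounding the other variables by $1$, we get
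\[
\|Z_F\|_j\le Cn^{-v(F')}\Big\|\sum_{\varphi:V(F')\to[n]}\ \prod_{f\in F'}\Gamma_f(\varphi(f))\Big\|_j,
\]
where the $\Gamma_f$ are three independent $n\times n$ matrices of independent standard Gaussians.

A path of $F'$ contributes a factor at most $n\prod_f\|\Gamma_f\|$ in absolute value. Each $\|\Gamma_f\|$ has $L^j$ norm $O(\sqrt j)$, and $F'$ has $v(F')-3$ components. So $\|Z_F\|_j=O(j^{3/2}n^{-3})$.

In the same way, $\|T\|_j\le C\|\operatorname{tr}(\Gamma_1\Gamma_2\Gamma_3)\|_j$. This is at most $C\sqrt j$ times the $L^j$ norm of the Frobenius norm of $\Gamma_2\Gamma_3$. By Gaussian concentration in $\Gamma_3$, the latter is $O(n^{3/2}+j)$. Markov's inequality completes the proof.
\end{proof}

Since $\P_t(M=m)\ge c/n$, upper bounds pass from $G(n,t)$ to $G_m$ at the cost of a factor $Cn$. This will always be negligible.

\section{Degrees in dense random graphs}\label{sec:deg}

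Here $p=t$. We first note some properties of the rate functions. For $0<a\le a_0$ we have $\cD(a)=\chi(a/a_0)$. On $[a_0,\infty)$ the function $\cD$ is non-decreasing, since moving $r$ towards $1$ and the $x_i$ towards $t$ lowers the cost. It is Lipschitz there since $\chi'\le1/2$, and it tends to infinity since $I\ge c\phi$. So $\cD$ and $\cI$ are continuous maps to $[0,\infty]$, and $\cI$ is monotone on each side of $0$.

We use the following enumeration theorem.

\begin{theorem}[McKay and Wormald \cite{MW}]\label{thm:MW}
Let $\eps>0$ be sufficiently small. Let $(d_u)$ have even sum and average $\bar d=\mu(n-1)$, where $\mu$ is bounded away from $0$ and $1$, and suppose that $\max_u|d_u-\bar d|=O(n^{1/2+\eps})$. Put $\gamma=(n-1)^{-2}\sum_u(d_u-\bar d)^2$. The number of graphs with these degrees is
\[
(\sqrt2+o(1))\exp\Big(\frac14-\frac{\gamma^2}{4\mu^2(1-\mu)^2}\Big)\big(\mu^\mu(1-\mu)^{1-\mu}\big)^N\prod_u\binom{n-1}{d_u}.
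\]
\end{theorem}

\begin{lem}\label{lem:degLDP}
Under $\P_t$, the pair $(X,\sqrt n\,\xi)$ satisfies the large deviation principle with speed $n$ and good rate function
\[
\cD(a,\theta)=\cD\big(a-\Hw\theta^2\big)+\frac{t\theta^2}{4q}.
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:approx} gives exponential tightness, so it suffices to consider small balls around a point $(a,\theta)$. Fix $\eps<1/10$ as in Theorem~\ref{thm:MW}. Call a graph on $n'=n-O(n^{1-\eps})$ vertices \emph{flat} if all its degrees are within $n^{1/2+\eps}$ of $t(n'-1)$. Define its \emph{spread} to be $r=\sum_u(d_u-\bar d)^2/(\kappa n^2)$.

Let $M'=t\binom{n'}2(1+\theta/\sqrt n)$ with $\theta$ bounded. Under $G(n',t)$, the probability of having $M'$ edges is $\exp(-nt\theta^2/4q+o(n))$. Given this, Theorem~\ref{thm:MW} and Stirling's formula show that a flat degree sequence of spread $r$ has probability
\[
(2\pi\kappa n)^{-n/2}\exp(-nr/2+o(n)).
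\]
By comparison with the volume of a ball in a hyperplane, the number of integer sequences with sum $2M'$ and spread at most $r_0>0$ is $(2\pi\kappa nr_0)^{n/2}\exp(n/2+o(n))$. The same estimate counts the flat ones with spread in $(r_0-\eps',r_0]$, for fixed $\eps'>0$. Indeed, almost all of the ball is near its boundary and has coordinates $O(\sqrt n\log n)$.

Hence, given $M'$ edges, the graph is flat with spread in a given bounded interval with probability $\exp(-n\inf\chi+o(n))$, the infimum being over that interval. For a flat graph of bounded spread, the expansion of $\phi$ at $t$ gives
\begin{equation}\label{eq:flat}
\sum_u\phi\Big(\frac{d_u}{n'-1}\Big)=a_0r+\Hw\theta^2+o(1).
\end{equation}

For the lower bound, fix $r$ and $x_1,\dots,x_j$. Require that each vertex $i\le j$ has $\lfloor x_i(n-j)\rfloor$ neighbours among the last $n-j$ vertices. Require also that these last vertices span a flat graph with parameters close to $r$ and $\theta$. The requirements are independent, and their costs add up to $n(\sum_iI(x_i)+\chi(r)+t\theta^2/4q)$, up to an arbitrarily small multiple of $n$. Now use \eqref{eq:flat} and optimise.

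For the upper bound, delete vertices one at a time, each time choosing one whose current degree violates flatness, until the graph is flat. The degrees at deletion depend on disjoint sets of pairs. So the probability of $j=\lceil n^{1-\eps}\rceil$ deletions is at most $(2n\exp(-2n^{2\eps}))^j=\exp(-\omega(n))$.

We may therefore assume that the deleted set $V_0$ has at most $n^{1-\eps}$ vertices, and also that $\|R\|^2\le Kn$ for a large constant $K$. Then $\|B\mathbf 1_{V_0}\|=o(n)$. So ignoring neighbours in $V_0$ changes $X$ and $\sqrt n\,\xi$ by $o(1)$.

There are $\exp(o(n))$ choices for $V_0$, for the number of edges of $G-V_0$, and for the numbers $x_u'(n-|V_0|)$ of neighbours outside $V_0$ of the vertices $u\in V_0$. Fix these. The last numbers have probability at most $\exp(-(n-|V_0|)\sum_{u\in V_0} I(x'_u))$, independently of $G-V_0$. By \eqref{eq:flat},
\[
X=\sum_{u\in V_0}\phi(x_u')+a_0r+\Hw n\xi^2+o(1),
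\]
where $r$ is the spread of $G-V_0$. Splitting the range of $r$ into short intervals and using the continuity of $\cD$ gives the upper bound.
\end{proof}

\begin{lem}\label{lem:hub}
If $n^{-1}\ll\delta\ll1$, then $\P(X(G_m)\ge\delta n)=\exp(-(1+o(1))c_H(t)\delta n^2)$.
\end{lem}

\begin{proof}
Fix $\eps>0$. For the lower bound, fix $x\ne t$ and let $j=\lceil(1+\eps)\delta n/\phi(x)\rceil$. Require each of the first $j$ vertices to have $\lfloor x(n-j)\rfloor$ neighbours among the other $n-j$. This forces $X\ge\delta n$, and has $\P_t$-probability $\exp(-jn(I(x)+o(1)))$. The remaining pairs bring the total to $m$ edges with probability $\exp(-O(j^2+\log n))=\exp(-o(jn))$. Now optimise over $x$.

For the upper bound we work in $G(n,t)$, on the event that $M=m$ and $X\ge\delta n$. By Lemma~\ref{lem:approx} we may assume that $\sum_u(x_u-t)^2=O(\delta n)$. Let $\Lambda(g)=\log\E\exp(gB_f)$. Choose $L$ so large that, for all $x\in[0,1]$,
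\[
\max_{|g|\le L}\big(g(x-t)-\Lambda(g)\big)\ge(1-\eps)I(x).
\]
Let $g_u$ be the maximiser for $x=x_u$, rounded towards zero to a multiple of $n^{-1/2}$. Then
\[
\sum_ug_uD_u-(n-1)\sum_u\Lambda(g_u)\ge(1-\eps)c_H(t)\delta n^2-o(\delta n^2).
\]
We have $g_u=(x_u-t)/\kappa+O((x_u-t)^2+n^{-1/2})$ and $\sum_uD_u=O(1)$. Consequently $\sum_u g_u^2=O(\delta n)$ and $\sum_u g_u=O(\delta n+\sqrt n)$.

There are $\exp(O(n\log(\delta n)))=\exp(o(\delta n^2))$ vectors $g$ on our grid with these two properties. For each of them with entries in $[-L,L]$,
\begin{align*}
\log\E_t\exp\Big(\sum_ug_uD_u\Big)&=\sum_{u<w}\Lambda(g_u+g_w)\\
&\le(n-1)\sum_u\Lambda(g_u)+\frac\kappa2\Big(\sum_ug_u\Big)^2+C\sum_u|g_u|\sum_ug_u^2 .
\end{align*}
The last two terms are $o(\delta n^2)$. Markov's inequality and a union bound finish the proof.
\end{proof}

\section{The triangle term}\label{sec:tri}

We move $T$ by favouring pairs according to their centred codegrees, an idea used in a different form in \cite{ADG}. For $u\ne w$ let $S_{uw}=(R^{\mathsf T}R)_{uw}$, and let $S_{uu}=0$. Reveal the pairs in lexicographic order. Row $u$ of $S$, to the right of the diagonal, is determined by the earlier rows of $R$, and $T=\sum_fS_fB_f$.

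Let $\lambda$ satisfy $\Omega(1/n)\le|\lambda|\ll n^{-3/4}$, and put $b=\lambda^2n^3$. Let $\eps_n\ge n^{-1/10}$ tend to $0$ sufficiently slowly. Set $h_f=\lambda S_f$ if
\[
|\lambda S_f|\le\eps_n\qquad\text{and}\qquad\sum_{f'\le f}(\lambda S_{f'})^2\le b,
\]
and set $h_f=0$ otherwise. Define $\Q_\lambda$ by $d\Q_\lambda/d\P_p=\prod_f(1+h_fB_f)$. Under $\Q_\lambda$, the pair $f$ is present with conditional probability $p+\kappa h_f$.

Since $\sum_f h_f^2\le b$, the density has second moment at most $\exp(b)$. So an event of $\P_p$-probability $\exp(-\omega(b))$ also has $\Q_\lambda$-probability $\exp(-\omega(b))$. We call such events \emph{negligible}.

\begin{lem}\label{lem:tilt}
Outside a negligible event,
\begin{gather*}
\sum_f(\lambda S_f)^2=\frac{\kappa^2b}6+o(b),\qquad\sum_f(\lambda S_f-h_f)^2=o(b),\qquad\sum_f|\lambda S_f-h_f|=o(b),\\
\log\frac{d\Q_\lambda}{d\P_p}=\lambda T-\frac{\kappa^3b}{12}+o(b).
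\end{gather*}
\end{lem}

\begin{proof}
We use Talagrand's inequality \cite{Tal}: a convex $1$-Lipschitz function of independent variables in $[-1,1]$ differs from its mean by more than $x$ with probability at most $C\exp(-cx^2)$. As $b\ll n^{3/2}$, deviations of order $n^{3/4}$ are negligible, even after a union bound over $2^n$ functions.

Let $|R|_4$ be the Schatten $4$-norm, and let $R^u$ be column $u$ of $R$. Then
\[
2\sum_fS_f^2=|R|_4^4-\sum_u\|R^u\|^4 .
\]
The fourth roots of the two terms on the right are convex and $1$-Lipschitz, with means $O(n^{3/4})$. So $\sum_fS_f^2$ is within $o(n^3)$ of its mean $\binom n3\kappa^2$. This is the first statement. It shows that the second condition in the definition of $h_f$ always holds.

Fix $\eps,\gamma>0$, and call $f$ \emph{bad} if $|\lambda S_f|>\eps$. The columns of $R$ are independent. So by Hoeffding's inequality, the probability of a matching of $j=\lceil\gamma n\rceil$ bad pairs is at most
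\[
\big(2n^2\exp(-\eps^2/2\lambda^2n)\big)^j=\exp(-\Omega(\lambda^{-2})),
\]
which is negligible. Hence a set $V_0$ of at most $2\gamma n$ vertices meets all bad pairs.

Let $R^{V_0}$ consist of the columns in $V_0$. We have $\E|R^{V_0}|_4^4\le2|V_0|n^2$. By Talagrand's inequality, $|R^{V_0}|_4\le C\gamma^{1/4}n^{3/4}$ simultaneously for all such sets. Therefore
\[
\sum_{f\text{ bad}}S_f^2\le|R|_4^2\,|R^{V_0}|_4^2\le C\sqrt\gamma\,n^3.
\]
As $\gamma$ is arbitrary, and $|\lambda S_f|\le(\lambda S_f)^2/\eps$ for bad $f$, the second and third statements hold when $\eps_n\to0$ slowly enough.

Finally, $\log(1+h_fB_f)=h_fB_f-h_f^2B_f^2/2+O(\eps_nh_f^2)$. Since $\sum_f h_f^4\le\eps_n^2b$, Azuma's inequality gives $\sum_f h_f^2(B_f^2-\kappa)=o(b)$ outside a negligible event. The last statement follows.
\end{proof}

\begin{lem}\label{lem:joint}
Let $\tilde T=6T/(n^2\kappa^{3/2})$. Under $\P_t$, the triple $(X,\sqrt n\,\xi,\tilde T)$ satisfies the large deviation principle with speed $n$ and good rate function $\cD(a,\theta)+z^2/12$.
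\end{lem}

\begin{proof}
Exponential tightness follows from Lemma~\ref{lem:approx}. Fix $z$, and let $\Q=\Q_\lambda$ with $\lambda=z/(n\kappa^{3/2})$. For $z=0$ we take $\Q=\P_t$. By Lemma~\ref{lem:tilt}, outside a negligible event,
\begin{equation}\label{eq:density}
\log\frac{d\Q}{d\P_t}=\frac n{12}(2z\tilde T-z^2)+o(n).
\end{equation}

We first show that Lemma~\ref{lem:degLDP} also holds under $\Q$. Couple $\Q$ with $\P_t$ by using the same uniform variable for each pair. The degree vectors then differ by $\kappa h\mathbf 1$ plus a martingale, where $h$ is viewed as a symmetric matrix. Outside a negligible event, Lemmas~\ref{lem:approx} and~\ref{lem:tilt} give
\[
\|h\mathbf 1\|\le\sqrt n\big(2|\lambda|\|R\|^2+\|\lambda S-h\|\big)=o(n).
\]
Up to sign, the increment of the martingale at $f$ is a centred Bernoulli variable with parameter at most $\eps_n$, added at both ends of $f$. Such a variable has moment generating function at most $\exp(o(1)y^2)$, uniformly in $y\in\mathbb R$. So the inner product of the martingale with any unit vector is subgaussian with variance proxy $o(n)$. A net argument shows that its norm is $o(n)$ outside a negligible event. The two versions of $(X,\sqrt n\,\xi)$ are therefore exponentially equivalent, as required.

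The upper bound on a small ball around $(a,\theta,z)$ now follows from \eqref{eq:density}.

For the lower bound, suppose that $\cD(a,\theta)<\infty$. Fix $\eps>0$ and a much smaller ball $\mathcal N$ around $(a,\theta)$. The event $(X,\sqrt n\,\xi)\in\mathcal N$ has $\Q$-probability at least $\exp(-n\cD(a,\theta)-o(n))$. By the upper bound just proved, \eqref{eq:density} and exponential tightness, the part of it on which $|\tilde T-z|\ge\eps$ has $\Q$-probability at most
\[
\exp\Big(-n\inf_{\mathcal N}\cD-n\eps^2/12+o(n)\Big).
\]
This is much smaller, by the continuity of $\cD$. Applying \eqref{eq:density} to the remaining part gives the lower bound.
\end{proof}

\begin{lem}\label{lem:norm}
There is an absolute constant $C_0$ such that $\|R\|\le2C_0\sqrt n$ with $\Q_\lambda$-probability $1-o(1)$.
\end{lem}

\begin{proof}
Under $\Q_\lambda$, given the earlier rows, the entries $B_{uw}$ of row $u$ of $R$ are independent with means $\kappa h_{uw}$. Let $R'$ be $R$ with these conditional means subtracted. By Azuma's inequality and a net, with probability $1-o(1)$,
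\[
\|R'\|\le C_0\sqrt n\qquad\text{and}\qquad\Big|S_{uw}-\kappa^2\sum_{i<u}h_{iu}h_{iw}\Big|\le n^{3/5}\quad\text{for all }u<w.
\]
Assume this, and the first statement of Lemma~\ref{lem:tilt}.

Let $R_u$ consist of the first $u$ rows of $R$. We show by induction that $\|R_u\|\le2C_0\sqrt n$ and that $h=\lambda S$ in these rows. Above the diagonal, the first $u$ rows of $S$ agree with those of $R_{u-1}^{\mathsf T}R_{u-1}$. So the Cauchy--Schwarz inequality gives
\[
|S_{uw}|\le n^{3/5}+\lambda^2\|R_{u-1}\|^4\le2n^{3/5}.
\]
Thus $|\lambda S_{uw}|\le\eps_n$, and $h=\lambda S$ in row $u$. Taking the strictly upper triangular part of a matrix multiplies its norm by at most $\lceil\log_2n\rceil$, as one sees by a dyadic decomposition. Hence
\[
\|R_u\|\le\|R'\|+C|\lambda|\|R_{u-1}\|^2\log n\le2C_0\sqrt n.\qedhere
\]
\end{proof}

\section{The dense case -- Theorem~\ref{thm:dense}}\label{sec:dense}

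Since $|Y_m|\le C$, the first inequality of Lemma~\ref{lem:transfer}, with $\psi(x)=(\pm x-\delta)_+$, gives
\begin{equation}\label{eq:down}
\P(\pm Y_m>\delta)\ge c\eps\delta\,\P_p\big(\pm Y_M>(1+\eps)\delta,\ M\ge m\big)\qquad\text{for all }\eps>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
(i) By \eqref{eq:YZ} and Lemma~\ref{lem:approx}, outside an event of $\P_t$-probability $\exp(-\omega(n))$,
\[
nY_M=X-a_0+\Ht(q/t)^{3/2}\tilde T+O(n\xi^2)+o(1).
\]
If $M=m$, then $\sqrt n\,\xi=o(1)$. So Lemma~\ref{lem:joint} and the continuity and monotonicity of $\cI$ give the upper bound on the probability. For the lower bound, apply Lemma~\ref{lem:joint} near a point $(a,\theta,z)$ with $\theta>0$ arbitrarily small, which ensures that $M\ge m$. Then use \eqref{eq:down} and continuity.

\smallskip
(ii) Apply \eqref{eq:YZ} and Lemma~\ref{lem:approx} with $b=K\delta n^2$, where $K$ is a large constant. With probability at least $1-Cn\exp(-K\delta n^2)$, we have $Y_m=(1+o(1))X/n+o(\delta)$. The result follows from Lemma~\ref{lem:hub}.

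\smallskip
(iii) Suppose first that $H$ is triangle-free. Apply Lemma~\ref{lem:approx} with $b=c\delta^{2/3}n^2$, where $c$ is small. As $X\ge0$ and $\delta\gg1/n$, we get $Y_m\ge-\delta$ with probability at least $1-Cn\exp(-b)$.

Now suppose that $H$ contains a triangle. For fixed $\eps\ge0$ let
\[
\lambda=-\frac{(1+2\eps)\delta}{\Ht q^3},\qquad b=\lambda^2n^3,\qquad\text{so that}\qquad\frac{\kappa^3b}{12}=(1+o(1))\frac{(1+2\eps)^2t^3\delta^2n^3}{12\Ht^2q^3}.
\]
Since $\delta\ll n^{-3/4}$, we have $b^{3/2}n^{-3}=o(\delta)$. So outside a negligible event, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:last}
Z=\frac Xn+\frac{6\Ht T}{(np)^3}+O(\xi^2)+o(\delta).
\end{equation}

For the upper bound take $\eps=0$ and $p=t$. If $M=m$ and $Y_M<-\delta$, then \eqref{eq:last} and $X\ge0$ give $\lambda T\ge\kappa^3b/6-o(b)$. By Lemma~\ref{lem:tilt}, this has probability at most $\exp(-\kappa^3b/12+o(b))$.

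For the lower bound take $\eps>0$ and $p=t+5C_0/\sqrt n$. Under $\Q_\lambda$, the following hold with probability $1-o(1)$. By Lemma~\ref{lem:norm}, $X=O(1)$ and $|M-pN|\le2C_0n^{3/2}$, so that $M\ge m$ and $\xi^2=O(1/n)$. By Azuma's inequality and Lemma~\ref{lem:tilt},
\[
\lambda T=\sum_fh_fB_f+o(b)=\kappa\sum_fh_f^2+o(b)=\frac{\kappa^3b}6+o(b).
\]
Hence $Y_M=-(1+2\eps+o(1))\delta$, by \eqref{eq:last} and \eqref{eq:YZ}, and $\log(d\Q_\lambda/d\P_p)=\kappa^3b/12+o(b)$. It follows that
\[
\P_p\big(Y_M<-(1+\eps)\delta,\ M\ge m\big)\ge\exp\big(-\kappa^3b/12-o(b)\big).
\]
Applying \eqref{eq:down} and letting $\eps\to0$ completes the proof.
\end{proof}

\end{document}
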